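\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{Preferential relocations change the survival exponents\\ of Markov chains with killing}
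\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a killed Markov chain can gain by making each transition from the state it occupied a random time $T$ earlier. For every law of $T$, an explicit function $\psi$ bounds the killing rate from below in terms of the mean lifetime without relocations. The bound is attained, up to constants, by random walks in large domains. As the tail of $T$ gets heavier, the killing rate in a domain of diameter $L$ moves from order $L^{-2}$ to order $L^{-4}$, where it freezes. We compute its exact asymptotics at both ends; in the frozen phase, a fourth-order variational problem replaces the Dirichlet eigenvalue. For survival among random traps, we deduce that the Donsker--Varadhan exponent $d/(d+2)$ gives way to three new regimes. One of them is a plateau at $d/(d+4)$, on which we obtain the exact constant.

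\medskip\noindent
\textbf{Keywords:} Preferential relocation, persistence rate, random traps, large deviations, random forest, Faber--Krahn inequality.

\medskip\noindent
\textbf{Mathematics Subject Classification:} 60F10; 60J10; 60K05; 60K37.
\end{abstract}

\section{Introduction}

A walker with preferential relocations returns now and then to a place picked in its own past. Boyer and Solis-Salas \cite{BSS} used such dynamics to describe foraging monkeys, and they now form a branch of the theory of stochastic resetting \cite{EMS}. The position at a single time is well understood, because it involves only one line of ancestors in an underlying random tree. See \cite{MUB}, and also \cite{BRC} for a memory that fades as a power law and \cite{AM} for recent work on localization. Survival is more delicate, since it depends on all the positions at once.

We work with the model of Bertoin and Minchev \cite{BM}. A chain moves and is killed according to a sub-stochastic matrix $\sigma$, except that each transition starts from the state occupied $T$ units of time earlier, where $T$ is drawn afresh from a law $\tau$. They proved that the persistence rate $\rr$ of this chain is at least that of the ordinary Markov chain, and strictly larger under mild conditions. They also gave an asymptotic lower bound for $\rr$ as $\tau$ becomes infinitely dispersed. These results do not tell how large the gain is for a given $\tau$, and that is the problem we address. We call $-\log \rr$ the killing rate.

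Picture a monkey that performs a simple random walk in a territory of diameter $L$ in $\Z^d$, and dies upon leaving it. Without memory, its killing rate has order $L^{-2}$. Theorem \ref{T2} shows that with relocations, for an arbitrary law $\tau$, the order is $\psi(L^{-2})$, where
\[
\psi(\lambda)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\lambda^2\,\d t}{|1-(1-\lambda)\E(\e^{\mathrm{i}t(T+1)})|^2}.
\]
If $T$ has a finite mean, relocations only divide the killing rate by a constant, which is $\E(T+1)$ in the aperiodic case. If $\P(T>n)\asymp n^{-\alpha}$ with $1/2<\alpha<1$, the rate drops to $L^{-2/\alpha}$. For all $\alpha<1/2$, it is equivalent to a multiple of $L^{-4}$, which Theorem \ref{T3} identifies.

Now let the monkey roam over $\Z^d$ among independently placed traps. By the theorem of Donsker and Varadhan \cite{DV}, a memoryless walk survives $n$ steps with probability $\exp(-(c+o(1))n^{d/(d+2)})$. Theorem \ref{T4} treats every law $\tau$. When $\P(T>n)\asymp n^{-\alpha}$, it gives the survival probability $\exp(-n^{\gamma+o(1)})$, with
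\begin{equation}\label{E:gamma}
\gamma=\begin{cases}
d/(d+2) & \text{if } \alpha>1,\\
\alpha d/(\alpha d+2) & \text{if } 1/2\le\alpha<1,\\
d/(d+4) & \text{if } 2/(d+4)<\alpha<1/2,\\
\alpha d/2 & \text{if } 0<\alpha\le 2/(d+4).
\end{cases}
\end{equation}
On the plateau $\gamma=d/(d+4)$, it also gives the exact constant. We know of no earlier determination of these exponents for $\alpha<1$. Note that for $\alpha\le 1/2$ neither of the criteria for unique ergodicity used in \cite{BM} applies.

We view the chain as a process indexed by a random forest on $\Z$. This forest was studied by Hammond and Sheffield \cite{HS}, who found the role of the threshold $\alpha=1/2$ for its connectivity; see also \cite{BGKS,BDLO}. The power $4$ recalls the scaling of walks indexed by critical trees \cite{LGL}, but our forest has no branching property. Upper bounds on survival come from a pathwise quadratic inequality. Lower bounds come from folding the walk back into the territory, at a cost that we control by a multiscale count in the spirit of Talagrand's small ball estimate \cite{Tal}. For the exact constants we borrow from \cite{BM} the ideas of weighting the relocations and of proving concentration by a projective contraction. We combine them with a local equilibrium estimate of the kind used for hydrodynamic limits \cite{GPV}.

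Here is the plan. Section \ref{S2} introduces the forest and the function $\psi$. Section \ref{S3} contains a bound valid for all $\sigma$ and $\tau$, Theorem \ref{T1}, and the matching bound for random walks, Theorem \ref{T2}. Exact killing rates are obtained in Section \ref{S4}. Section \ref{S5} deals with random traps and closes with what remains open.

\section{The genealogy of relocations}\label{S2}

\subsection{A gauge function and a pathwise inequality}

We begin with notation. Let $T$ have an arbitrary law $\tau$ on $\N=\{0,1,\ldots\}$, and write $\mu$ for the law of the lag $\xi=T+1$. Take independent copies $(\xi_i)_{i\in\Z}$ of $\xi$ and join each $i$ to its parent $\pi(i)=i-\xi_i$. This defines a forest on $\Z$. We call $i,\pi(i),\pi^2(i),\ldots$ the line of $i$.

Let $\sigma$ be a sub-stochastic matrix on a finite set $S$, and let $\s=(s_0,s_1,\ldots)\in S^{\N}$ be an initial memory. Under $\P_{\s}$, we set $X_{-i}=s_i$ for $i\ge0$, and for $i=1,2,\ldots$ we draw $X_i$ from $\sigma(X_{\pi(i)},\cdot)$. The lifetime $\zeta$ is the first $i$ at which the draw fails. This is the killed chain with relocations of \cite{BM}, and its spectral radius is
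\[
\rr=\lim_{n\to\infty}\ \sup_{\s}\P_{\s}(\zeta>n)^{1/n}.
\]
The influence of the initial memory will be measured by
\[
b_n=\E(\xi\wedge n)=\sum_{i=1}^n\P(\xi\ge i)=o(n).
\]

Write $*$ for convolution on $\Z$ and $|\cdot|_q$ for the $\ell^q$ norm. For $\lambda\in[0,1]$, we always put $z=1-\lambda$ and
\[
u_\lambda=\sum_{k\ge0}z^k\mu^{*k}.
\]
So $u=u_0\le 1$ is the renewal sequence of $\mu$, and $w_\lambda=\lambda u_\lambda$ is a probability measure when $\lambda>0$. Our two basic quantities are
\[
\psi(\lambda)=|w_\lambda|_2^2\qquad\text{and}\qquad \kappa=|u|_2^2\in[1,\infty].
\]
Parseval's identity gives the expression for $\psi$ in the Introduction. The letters $c,C$ stand for positive finite constants that may change from line to line.

\begin{lemma}\label{L:psi}
For $0<\lambda\le 1$ and $1\le t\le1/\lambda$, we have
\begin{equation}\label{E:doub}
\lambda^2\le\psi(\lambda)\le\lambda\qquad\text{and}\qquad\psi(\lambda)\le\psi(t\lambda)\le t^2\psi(\lambda).
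\end{equation}
As $\lambda\to0$, we have $\psi(\lambda)/\lambda^2\to\kappa$. Further, $\psi(\lambda)\asymp\lambda$ if $\E(T)<\infty$, and $\psi(\lambda)=o(\lambda)$ otherwise. If $\P(T>n)\asymp n^{-\alpha}$ with $0<\alpha<1$, then $\psi(\lambda)$ has order $\lambda^{1/\alpha}$ for $\alpha>1/2$, order $\lambda^2\log(1/\lambda)$ for $\alpha=1/2$, and order $\lambda^2$ for $\alpha<1/2$.
\end{lemma}

\begin{proof}
We have $u_\lambda(0)=1$, and $u_\lambda$ increases to $u\le1$ as $\lambda$ decreases to $0$. A geometric variable with parameter $\lambda$ is the sum of one with parameter $t\lambda$ and an independent variable in $\N$, so $w_\lambda$ is the convolution of $w_{t\lambda}$ with a probability measure. These facts give \eqref{E:doub} and the limit $\kappa$. If $\E(T)=\infty$, then $u(j)\to0$ by the renewal theorem, and $\psi(\lambda)/\lambda\le\sum_jw_\lambda(j)u(j)\to0$.

For the rest we may assume that $\mu$ is aperiodic, since dividing $\xi$ by its period leaves $\psi$ unchanged. For small $\lambda$, the characteristic function $\hat\mu$ satisfies $|1-z\hat\mu|\asymp\lambda+|1-\hat\mu|$. On $[-\pi,\pi]$, $|1-\hat\mu(t)|$ has order $|t|$ if the mean is finite. In the power law case it has order $|t|^\alpha$, because it lies between $c\delta^2\P(\delta<|t|\xi\le1)$ and $\E(2\wedge|t|\xi)$, where $\delta$ is a small constant. It remains to integrate.
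\end{proof}

The next inequality is deterministic. It will control quadratic variations in both our upper and our lower bounds.

\begin{lemma}\label{L:path}
Fix $\lambda\in(0,1]$ and set $\beta=\psi(\lambda)/\lambda\le1$. Let $y_i\in[0,1]$ for $i\ge1$ and $y_i=0$ for $i\le0$, and put $\Delta=y-z\,\mu*y$. There are numbers $G_i\in[-1,1]$, with $G_1=1$ and $G_i$ depending only on $y_1,\ldots,y_{i-1}$, such that for every $n$,
\[
\beta\sum_{i=1}^n\Delta_i^2\le\sum_{i=1}^nG_i\Delta_i .
\]
If $y$ is the indicator of a finite set, equality holds for $n=\infty$.
\end{lemma}

\begin{proof}
Set $y^n=\sum_{i=1}^n\Delta_iu_\lambda(\cdot-i)$. This sequence agrees with $y$ up to time $n$ and satisfies $y^n_j=z(\mu*y^n)_j$ for $j>n$. Hence it takes values in $[0,1]$, and
\[
G_i=1-2\sum_jw_\lambda(j-i)y_j^{i-1}\in[-1,1].
\]
Expanding $y^i=y^{i-1}+\Delta_iu_\lambda(\cdot-i)$ and summing over $i$, we find
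\[
\sum_{i=1}^n\left(G_i\Delta_i-\beta\Delta_i^2\right)=\lambda\sum_jy^n_j(1-y_j^n)\ge0 .
\]
If $y$ is the indicator of a finite set, then $\Delta\in\ell^1$, so $y^n\to y$ in $\ell^1$ and the right-hand side tends to $0$.
\end{proof}

\subsection{Percolation on the forest}

We now give $\psi$ a geometric meaning. Mark each vertex independently with probability $\lambda\in(0,1]$, and delete the edge from every marked vertex to its parent. Each resulting cluster has exactly one marked vertex, its root, which is also its smallest element. The depth of a vertex is its graph distance to the root of its cluster.

\begin{lemma}\label{L:rich}
There are universal constants $A\ge4$ and $c_0>0$ with the following property. Call $i$ rich if its cluster contains at least $1/(8\psi(\lambda))$ vertices $j\le i$ with depth at most $A/\lambda$. Then $\P(0\text{ is rich})\ge c_0$.
\end{lemma}

\begin{proof}
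Under $\P^\circ$, let $\calC$ be the cluster of the vertex $1$ conditioned to be marked, and let $y$ be its indicator. Then $\E^\circ(y_i)=u_\lambda(i-1)$, so $\E^\circ|\calC|=1/\lambda$. In Lemma \ref{L:path} we have $\Delta_1=1$, and the subsequent $\Delta_i$ are martingale differences with $\sum\Delta_i^2\le2|\calC|$. The equality case gives
\[
\E^\circ\Big(\sum\Delta_i^2\Big)=\beta^{-1}\quad\text{and}\quad
\E^\circ\Big(\Big(\sum\Delta_i^2\Big)^2\Big)=\beta^{-2}\,\E^\circ\Big(\sum G_i^2\Delta_i^2\Big)\le\beta^{-3}.
\]
Therefore $\lambda|\calC|=\sum\Delta_i$ has second moment $\beta^{-1}$ and, by Burkholder's inequality, fourth moment at most $C\beta^{-3}$.

By translation invariance, the cluster $\calC_0$ of $0$ under $\P$ is obtained by size-biasing $\calC$ and shifting a uniformly chosen element to $0$. Thus $\psi(\lambda)|\calC_0|$ has mean $1$ and third moment at most $C$. By H\"older's inequality, it exceeds $1/2$ with probability at least some universal $c_1>0$. With probability at least $c_1/2$, this occurs and at least half of $\calC_0$ lies in $(-\infty,0]$.

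The expected proportion of vertices of $\calC_0$ with depth above $A/\lambda$ equals the probability that $0$ has such a depth, which is at most $\e^{-A}$. So this proportion exceeds $1/4$ with probability at most $4\e^{-A}$. We choose $A$ with $4\e^{-A}\le c_1/4$.
\end{proof}

\section{Persistence bounds for an arbitrary relocation law}\label{S3}

\subsection{A limit to what relocations can achieve}

Our first theorem applies to every killed chain. Let $t_*$ be the largest mean lifetime of the chain without relocations, that is, the largest entry of the vector $\sum_{k\ge0}\sigma^k\mathbf 1$.

\begin{theorem}\label{T1}
For every $\sigma$ and $\tau$, every finite $t\ge t_*$, and all $\s$ and $n$,
\[
\P_{\s}(\zeta>n)\le\exp\Big(-\frac{\psi(1/t)}{32}\,(3n-5tb_n)\Big).
\]
In particular, if $t_*<\infty$, then $-\log\rr\ge\frac3{32}\psi(1/t_*)\ge\frac{3}{32}t_*^{-2}$.
\end{theorem}

\begin{proof}
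Take $\lambda=1/t$ and $h=\lambda\sum_k\sigma^k\mathbf 1$, so that $0\le h\le1$ and $\sigma h=h-\lambda$. We apply Lemma \ref{L:path} with $y_i=h(X_i)$ for $1\le i<\zeta$ and $y_i=0$ otherwise. On $\{\zeta\ge i\}$, the conditional mean of $y_i$ given the past is $(\mu*y)_i-\lambda+e_i$, where $e_i\in[0,\P(\xi\ge i)]$ is the contribution of the initial memory. The conditional mean $\bar\Delta_i$ of $\Delta_i$ therefore satisfies
\[
|\bar\Delta_i|\le\lambda+e_i\qquad\text{and}\qquad\Delta_i-\bar\Delta_i=y_i-(\mu*y)_i+\lambda-e_i .
\]
With the predictable coefficients $k_i=\beta(4+G_i)/32$, the process
\[
W_n=\prod_{i=1}^{n\wedge\zeta}(1+k_i\Delta_i)\,\e^{-k_i\bar\Delta_i}
\]
is a positive supermartingale. We have $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and Lemma \ref{L:path} gives $\sum k_i^2\Delta_i^2\le\frac\beta{32}\sum G_i\Delta_i$. Since $\sum_{i\le n}(\mu*y)_i\le\sum_{i\le n}y_i$, we get on $\{\zeta>n\}$
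\[
\log W_n\ge\frac\beta{32}\Big(4\sum_{i=1}^n(\Delta_i-\bar\Delta_i)-\sum_{i=1}^n|\bar\Delta_i|\Big)\ge\frac\beta{32}(3\lambda n-5b_n).
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Random walks in large territories}

We show next that Theorem \ref{T1} is sharp for each $\tau$. From now on the steps $X_i-X_{\pi(i)}$, for $i\ge1$, are independent and uniform among the unit vectors of $\Z^d$. We write $\P$ for the law of this walk and its forest when $X_i=0$ for all $i\le0$.

A \emph{territory} is a nonempty bounded open set $D\subset\R^d$ such that $y\in D$ whenever $x\in D$ and $|y_k|\le|x_k|$ for every coordinate $k$. Centered balls and boxes are examples. Note that the closure of $(1-\delta)D$ lies in $D$ for $0<\delta<1$. For an integer $L$, let $\zeta_{LD}$ be the first $i\ge 1$ with $X_i\notin LD$, and let $\rr(LD)$ be the spectral radius of the corresponding killed chain. Initial memories for that chain take values in $LD$.

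\begin{theorem}\label{T2}
For each territory $D$ there are constants $c,C$, independent of $\tau$, such that for all $L\ge C$,
\begin{align*}
\P(\zeta_{LD}>n)&\ge\exp\left(-Cn\psi(L^{-2})\right)&&\text{for every }n,\\
\sup_{\s}\P_{\s}(\zeta_{LD}>n)&\le\exp\left(-cn\psi(L^{-2})\right)&&\text{if }n\ge CL^2b_n .
\end{align*}
Consequently, $c\,\psi(L^{-2})\le-\log\rr(LD)\le C\,\psi(L^{-2})$.
\end{theorem}

The second bound follows from Theorem \ref{T1} and \eqref{E:doub}, because $t_*=O(L^2)$. We prepare for the first in a form that allows a change of measure, as this will be needed in Section \ref{S4}.

Fix $n$ and restrict the forest to $(-\infty,n]$. Let $B(i,r)$ be its closed ball with center $i$ and radius $r$. Equip $\Z^d$ with the supremum norm, and write $\osc(i,r)$ for the diameter of $\{X_i,X_{\pi(i)},\ldots,X_{\pi^r(i)}\}$. Consider another law $Q$ for the forest and the walk, and denote its relative entropy with respect to $\P$ by $H(Q)$. We say that $Q$ is \emph{$m$-regular} if, for all $1\le i\le n$, all integers $1\le r\le m$ and all $x>0$,
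\begin{equation}\label{E:reg}
Q\Big(|B(i,r)|<\frac{x}{\psi(1/r)}\Big)\le C\e^{-c/\sqrt x},\qquad
Q\big(\osc(i,5r)>x\sqrt r\big)\le C\e^{-cx^2},
\end{equation}
with constants depending only on $d$. We call $Q$ an \emph{$m$-tilt} if it differs from $\P$ only in that, for $1\le i\le n$, the lag $\xi_i$ is drawn from a law $q_i$ which depends on the lags and steps at times $1,\ldots,i-1$ and satisfies $|q_i-\mu|\le\mu/m$.

\begin{lemma}\label{L:reg}
Every $m$-tilt, and in particular $\P$, is $m$-regular.
\end{lemma}

\begin{proof}
Any specification of the first $5r$ lags and steps along the line of $i$ is at most $(1+1/m)^{5r}\le\e^5$ times more likely under $Q$ than under $\P$. The second bound thus follows from the Azuma--Hoeffding maximal inequality.

For the first, it suffices to show that for every integer $t\ge1$,
\begin{equation}\label{E:vol}
Q\left(|B(i,r)|<\big(32A^2t^2\psi(1/r)\big)^{-1}\right)\le C\e^{-ct}.
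\end{equation}
Set $\lambda=2At/r$. If $\lambda>1$, the event is empty by \eqref{E:doub}. Otherwise we construct $Q$ in two stages. First mark the vertices with probability $\lambda$, and give the unmarked ones independent lags with law $\mu$. This determines the clusters. Then proceed in increasing order of time, drawing the steps and giving each marked vertex $j$ a lag with law $(q_j-z\mu)/\lambda$, where $q_j=\mu$ for $j\le0$. This is a probability measure, and it is bounded by $(1+1/t)\mu$.

Let $v_1>v_2>\cdots$ be the marked vertices on the line of $i$, and put $a_1=i$ and $a_{l+1}=\pi(v_l)$. Let $F$ be the event that none of $a_1,\ldots,a_t$ is rich or that $v_t\notin B(i,r/2)$. Given the first stage, $F$ depends only on the lags at $v_1,\ldots,v_{t-1}$. Hence $Q(F)\le(1+1/t)^t\,\P(F)$.

Whether $a_l$ is rich is decided by the marks in $[v_l,a_l]$ and the lags in $(v_l,a_l]$. Revealing the integers in decreasing order, we see that these events are independent under $\P$. Also, the number of marks on the line of $i$ within distance $r/2$ is binomial under $\P$, with mean at least $4t$. Lemma \ref{L:rich} thus gives $\P(F)\le C\e^{-ct}$. Outside $F$, since $A/\lambda\le r/2$, the ball $B(i,r)$ has at least $1/(8\psi(\lambda))$ elements. Now \eqref{E:vol} follows from \eqref{E:doub}.
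\end{proof}

Roughly speaking, the next lemma says that the walk makes at most about $n\psi(1/m)$ disjoint excursions of size $\sqrt m$.

\begin{lemma}\label{L:stem}
Let $m$ be a power of $2$ and let $Q$ be $m$-regular. To each $i\in[1,n]$ one can attach an initial segment $\Gamma_i$ of its line, called its stem, on which $X$ has diameter at most $8\sqrt m$, so that the following holds. For $E\subset\Z^d$, let $N(E)$ be the maximal number of pairwise disjoint stems $\Gamma_i\subset[1,n]$ with $X_i\in E$. Then for all $a\ge16$,
\[
\E_QN(E)\le Cn\psi(1/m)\Big(\e^{-ca^2}+\frac1n\sum_{j=1}^nQ\big(\dist(X_j,E)\le a\sqrt m\big)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $r$ range over the powers of $2$ in $[1,m]$, and set $V_r=(r/m)^3/\psi(1/m)$. Say that $j$ is $r$-bad if $r=m$, or $|B(j,r)|<V_{2r}$, or $\osc(j,5r)>(mr)^{1/4}$. By \eqref{E:doub}, we have $V_{2r}\le8(r/m)/\psi(1/r)$. So by \eqref{E:reg}, $j$ is $r$-bad with probability at most $C\exp(-c\sqrt{m/r})$. The weights
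\[
W_j=\sum_rV_r^{-1}\mathbf 1_{\{j\text{ is $r$-bad}\}}
\]
therefore have norm at most $C\psi(1/m)$ in $L^2(Q)$.

Given $i$, let $r=r(i)$ be the least scale such that $r=m$, or $|B(i,2r)|<V_{2r}$, or $\osc(\pi^{2r}(i),2r)>(mr)^{1/4}$. Define $\Gamma_i=\{\pi^k(i):0\le k\le2r\}$. By minimality, and since $V_1\le1$, we have $|B(i,r)|\ge V_r$. Minimality also bounds the diameter of $X$ on $\Gamma_i$ by $2+\sqrt m\sum_{k\ge1}2^{-k/4}\le8\sqrt m$.

Let $j\in B(i,r)$. Then $B(j,r)\subset B(i,2r)$, and the lines of $i$ and $j$ merge within $r$ steps of both. It follows that $j$ is $r$-bad, that $j\ge1$ if $\Gamma_i\subset[1,n]$, and that $|X_j-X_i|\le8\sqrt m+\osc(j,m)$. Moreover, vertices with the same scale $r$ and disjoint stems are more than $2r$ apart, so their balls of radius $r$ are disjoint. Altogether,
\[
N(E)\le\sum_{j=1}^nW_j\,\mathbf 1\big\{\dist(X_j,E)\le a\sqrt m\ \text{ or }\ \osc(j,m)>a\sqrt m/2\big\}.
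\]
We conclude by the Cauchy--Schwarz inequality and \eqref{E:reg}.
\end{proof}

We can now turn approximate confinement into survival. Fix an integer $M$ with $\overline D\subset(-M,M)^d$, and let $E_L$ be the complement in $\Z^d$ of $LD+4ML\Z^d$.

\begin{proposition}\label{P:fold}
There are constants $c,C$, depending only on $D$ and $M$, such that if $m\le cL^2$ is a power of $2$ and $Q$ is $m$-regular, then for all $\eta\in(0,1]$,
\[
-\log\P(\zeta_{LD}>n)\le H(Q)+C\eta\,\E_QN(\Z^d)+C\log(1/\eta)\,\E_QN(E_L).
\]
\end{proposition}

\begin{proof}
Put $h_0=ML$ and $h_{s+1}=\lceil2h_s/3\rceil$. The assumption forces $L$ to be large. Hence there is an $s_*$, depending only on $D$ and $M$, with $(-2h_{s_*},2h_{s_*})^d\subset LD$. Call $i$ an outlier if $X_i\in E_L$. Outliers and stems always refer to the original walk. Project the walk modulo $4h_0$, which loses no information, and represent its coordinates in $(-2h_0,2h_0]$.

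We transform the coordinates one after the other, keeping the forest fixed. An operation on a coordinate uses a reflection. We remove from the forest the vertices at which this coordinate is a fixed point of the reflection, and we apply the reflection on some of the remaining components. Neighbors in the forest keep neighboring positions. The operations are as follows.
\begin{enumerate}
\item Use the reflection $x\mapsto2h_0-x$ of $\Z/4h_0\Z$, whose fixed points are $\pm h_0$, on each component in which the coordinate takes the value $2h_0$. Only outliers have this value. Afterwards no vertex has it, and we regard the coordinate as an integer in $(-2h_0,2h_0)$.
\item For $s=1,\ldots,s_*$, use the reflection $x\mapsto2h_s-x$ of $\Z$ on each component containing an outlier with coordinate at least $2h_s$. Then use $x\mapsto-2h_s-x$ on each component containing an outlier with coordinate at most $-2h_s$.
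\end{enumerate}
A reflected component contains no vertex with coordinate $0$ beforehand, so it lies in $[1,n]$. No operation increases the absolute value of a coordinate. Since $D$ is a territory, the vertices that are not outliers remain in $LD$. Since $2h_{s-1}\le3h_s$, induction shows that after round $s$ all outliers have their coordinate in $(-2h_s,2h_s)$. The final walk $X'$ thus stays in $LD$, and the law $Q'$ of the forest and $X'$ satisfies $-\log\P(\zeta_{LD}>n)\le H(Q')$.

Given the forest, the walk is uniformly distributed under $\P$. Therefore $H(Q')-H(Q)$ is the conditional Shannon entropy of $X$ given $X'$ and the forest. This is at most the sum, over the operations, of the conditional entropy of the family of reflected components given the forest and the outcome of that operation.

Consider one operation, at level $h_s$. Call a component deep if it lies in $[1,n]$ and contains a vertex whose coordinate is at distance at least $h_s$ from the fixed points. The family $\mathcal D$ of deep components is unchanged by the operation, so it can be read from the outcome. It contains the family $\mathcal R$ of reflected components. Compare the conditional law of $\mathcal R$ with the probability $\eta^{|\mathcal R|}(1+\eta)^{-|\mathcal D|}$ on subfamilies of $\mathcal D$. Gibbs' inequality bounds the entropy by
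\[
\eta\,\E_Q|\mathcal D|+\log(1/\eta)\,\E_Q|\mathcal R| .
\]

Finally, an operation at most doubles the diameter of the coordinate on a connected set of vertices. Indeed, either the set is moved by an isometry, or it meets a fixed point, and distances to that point are preserved. If $c$ is small, the diameter on every stem therefore stays below $h_{s_*}$ throughout. Each deep component then contains a stem, and each reflected component contains the stem of an outlier. Hence $|\mathcal D|\le N(\Z^d)$ and $|\mathcal R|\le N(E_L)$. There are $d(2s_*+1)$ operations in all, which proves the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Apply Proposition \ref{P:fold} with $Q=\P$, $\eta=1$ and $m$ as large as allowed. Then use Lemma \ref{L:stem} and \eqref{E:doub}.
\end{proof}

\section{Exact killing rates in large territories}\label{S4}

This section identifies the constant in Theorem \ref{T2} at the two ends of the scale, $\psi(\lambda)\asymp\lambda$ and $\psi(\lambda)\asymp\lambda^2$. From here on, $\Delta$ denotes the Laplacian. For a probability measure $p$ on a torus, or with compact support in $\R^d$, set
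\[
J(p)=\sup_{g\text{ smooth}}\int(-2\Delta g-g^2)\,\d p .
\]
When $p$ has a smooth positive density on a torus, $J(p)=\int(\Delta p)^2/p$. The functional $J$ is convex, lower semicontinuous and translation invariant, so convolution does not increase it. Neither does projection from $\R^d$ to a torus. Let $\Lambda_2(D)$ be the principal Dirichlet eigenvalue of $-\Delta$ in $D$, and define
\[
\Lambda_4(D)=\min\{J(p):p(\overline D)=1\}.
\]
This quantity is finite, as one sees by taking for $p$ the fourth power of a smooth bump function. It is positive, as one sees by taking $g=-t|x|^2$ with $t>0$ small. Scaling gives $\Lambda_4(RD)=R^{-4}\Lambda_4(D)$. We work in the regime
\begin{equation}\label{E:regime}
L\to\infty,\qquad L^2b_n=o(n).
\end{equation}

\begin{theorem}\label{T3}
Let $D$ be a territory. The following hold as $L\to\infty$.
\begin{enumerate}
\item If $\E(T)<\infty$ and $\gcd(\mu)$ denotes the greatest common divisor of the support of $\mu$, then
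\[
-\log\rr(LD)\sim\frac{\gcd(\mu)}{\E(T+1)}\,\frac{\Lambda_2(D)}{2d}\,L^{-2}.
\]
\item If $\kappa<\infty$, then
\[
-\log\rr(LD)\sim\frac{\kappa\,\Lambda_4(D)}{8d^2}\,L^{-4}.
\]
\end{enumerate}
In both cases, $-n^{-1}\log\P(\zeta_{LD}>n)$ has the same equivalent in the regime \eqref{E:regime}.
\end{theorem}

\begin{remark}
The first factor in (i) equals $1$ exactly when $\tau$ is a Dirac mass, in agreement with \cite[Section 4.1]{BM}. As for (ii), the logarithm of the lower bound in \cite[Section 5]{BM} can be written as $-\inf_p\sum p\log(p/p\sigma)$. A formal Taylor expansion of this expression gives (ii) with $\kappa$ replaced by $1$. We shall not use this observation.
\end{remark}

\subsection{Large deviations when the renewal sequence is square summable}

Throughout this subsection we assume $\kappa<\infty$ and \eqref{E:regime}. Put $\eps=L^{-2}$ and $\calL=\Delta/(2d)$. Let $x_i$ be the image of $X_i/L$ in the torus $\T=(\R/4M\Z)^d$, and set
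\[
\ell_n=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad\Theta_i=\sum_{j\ge1}\mu(j)\delta_{x_{i-j}},\qquad
\Cov_i(f,g)=\Theta_i(fg)-\Theta_if\,\Theta_ig .
\]
For smooth $g$, the conditional mean of $g(x_i)$ given the past under $\P_{\s}$ is $\Theta_ig+\eps\,\Theta_i\calL g+O(\eps^2)$.

We need some notation for averages under a law $Q$. Random sequences are indexed by $1\le i\le n$, and are \emph{extended by $0$} to $i\le0$. Write
\[
\|Z\|_q^q=\frac1n\sum_{i=1}^n\E_Q|Z_i|^q,
\]
and $Z\simeq Z'$ when $\|Z-Z'\|_1\to0$. For a kernel $\rho$ on $\N$, which may depend on $L$, we shall use three facts.
\begin{enumerate}[label=(\alph*)]
\item We have $\|\rho*Z\|_1\le|\rho|_1\|Z\|_1$.
\item If $\chi$ is a bounded sequence of martingale differences, then $\|\rho*\chi\|_2\le C|\rho|_2$.
\item If $\rho$ is a probability, $a$ is bounded and $\rho*a\simeq a$, then $\sum_j\rho(j)(a_\cdot-a_{\cdot-j})^2\simeq0$. In that case $\rho*(aZ)\simeq a\,(\rho*Z)$ for every bounded $Z$.
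\end{enumerate}
For (c), expand the square to get $\sum_{i\le n}\sum_j\rho(j)(a_i-a_{i-j})^2\le2\sum_{i\le n}a_i(a_i-(\rho*a)_i)$.

Set $Y_i^g=g(x_i)$, $w=w_{1/L}$ and $\theta g=w*Y^g$. We think of $\theta_i$ as the local empirical measure at time $i$. From the definition of $u_\lambda$,
\begin{equation}\label{E:res}
z\,u_\lambda*(\delta_0-\mu)=\delta_0-w_\lambda\qquad\text{and}\qquad\sum_jw_\lambda(j)(j\wedge n)\le b_n/\lambda .
\end{equation}
The identity gives $|w*\mu-w|_1\to0$. Since $\|\Theta g-\mu*Y^g\|_1=O(b_n/n)=o(\eps)$, we get $w*\Theta g\simeq\theta g$. The inequality shows that convolution with $w$ changes the average over $[1,n]$ of a bounded sequence by $o(1)$. With $\lambda=\eps$, it also gives $1/(2\eps)\le\sum_{j\le n}u(j)=o(\sqrt n)$, so that $n\eps^2\to\infty$. Last, $|w|_2\to0$, and by truncating $u\in\ell^2$ we see that $|w*u|_2\to0$.

The constant $\kappa$ enters through the following estimate.

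\begin{lemma}\label{L:loc}
Suppose that $Q$ has relative entropy $O(n\eps^2)$ with respect to $\P_{\s}$, where $\s$ may depend on $L$ and $n$. Then for all smooth $f$ and $g$,
\[
\kappa\;w*\Cov(f,g)\simeq\theta(fg)-\theta f\,\theta g .
\]
\end{lemma}

\begin{proof}
Let $\chi^g_i$ be $Y_i^g$ minus its conditional mean under $Q$. By the chain rule for entropy and Pinsker's inequality, the conditional means under $Q$ and $\P_{\s}$ differ by $O(\eps)$ in $\|\cdot\|_1$. Hence $\|Y^g-\mu*Y^g-\chi^g\|_1=O(\eps)$. For the same reason, the conditional mean of $\chi^f\chi^g$ under $Q$ is $\simeq\Cov(f,g)$.

Convolve the first estimate with $zu_\lambda$ for $\lambda=1/L$. By \eqref{E:res}, (a), (b) and the convergence $|zu_\lambda-u|_2\to0$, we obtain
\begin{equation}\label{E:fluct}
Y^g-\theta g\simeq u*\chi^g .
\end{equation}
A further convolution with $w$ gives $\theta g\simeq w*\theta g$. So (c) applies to $\theta f$ and $\theta g$, and yields
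\[
\theta(fg)-\theta f\,\theta g\simeq w*\big((Y^f-\theta f)(Y^g-\theta g)\big).
\]
Fix an integer $K$. Using \eqref{E:fluct}, replace the two factors on the right, one at a time, by the bounded sums $\sum_{k\le K}u(k)\chi^f_{\cdot-k}$ and $\sum_{l\le K}u(l)\chi^g_{\cdot-l}$. By (b) and the Cauchy--Schwarz inequality, the error in $\|\cdot\|_1$ is at most $o(1)+C(\sum_{k>K}u(k)^2)^{1/2}$.

For $k\ne l$, the products $\chi^f_{\cdot-k}\chi^g_{\cdot-l}$ are martingale differences, so by (b) they disappear after convolution with $w$. For $k=l$, the product may likewise be replaced by its conditional mean. With $a=w*\Cov(f,g)$, we are left with $\sum_{k\le K}u(k)^2a_{\cdot-k}$. Since $\mu*a\simeq a$, (c) gives $a_{\cdot-k}\simeq a$ whenever $\mu(k)>0$, and hence whenever $u(k)>0$. Now let $K\to\infty$.
\end{proof}

We deduce the two halves of a large deviation principle for $\ell_n$, with speed $nL^{-4}$ and rate function $\kappa J/(8d^2)$.

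\begin{proposition}\label{P:LD}
\begin{enumerate}
\item For every closed set $\mathcal F$ of probability measures on $\T$,
\[
\limsup\frac1{n\eps^2}\log\sup_{\s}\P_{\s}(\ell_n\in\mathcal F)\le-\frac\kappa{8d^2}\inf_{\mathcal F}J .
\]
\item Let $p$ be a smooth positive probability density on $\T$ with $|\Delta p|\le K^2p$. There are laws $Q$, which are $m$-tilts for all $m\le L^2/(\kappa K^2)$, under which $\ell_n\to p$ in probability, and such that
\[
\lim\frac{H(Q)}{n\eps^2}=\frac\kappa{8d^2}J(p).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $a<\inf_{\mathcal F}J$. By compactness, $\mathcal F$ is covered by finitely many sets $\{p:p(-2\Delta g-g^2)>a\}$ with $g$ smooth. Let $Q$ be $\P_{\s}$ conditioned on $\ell_n$ lying in one of them. Its relative entropy $H$ is minus the logarithm of the probability of that event. We must bound $H$ from below, and may assume that $H=O(n\eps^2)$.

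Take $f=\kappa g/(2d)$. Under $\P_{\s}$, the logarithm of the conditional mean of $\e^{\eps f(x_i)}$ is
\[
\Psi_i=\eps\,\Theta_if+\eps^2\big(\Theta_i\calL f+\tfrac12\Cov_i(f,f)\big)+O(\eps^3).
\]
Since $\exp\sum_i(\eps f(x_i)-\Psi_i)$ has mean $1$ under $\P_{\s}$, the entropy inequality gives $H\ge\E_Q\sum_i(\eps f(x_i)-\Psi_i)$. We have $\sum_i(f(x_i)-\Theta_if)=O(b_n)=o(n\eps)$, and likewise for $\calL f$. By Lemma \ref{L:loc}, the average of $\E_Q\Cov_i(f,f)$ is at most $\kappa^{-1}\E_Q\ell_n(f^2)+o(1)$. Hence
\[
\frac H{n\eps^2}\ge\E_Q\,\ell_n\Big(-\calL f-\frac{f^2}{2\kappa}\Big)+o(1)\ge\frac{\kappa a}{8d^2}+o(1).
\]

(ii) Take $f=-\kappa\calL p/p$, and define $Q$ by
\[
q_i(j)=\mu(j)\big(1+\eps(f(x_{i-j})-\Theta_if)\big).
\]
This is an $m$-tilt for the stated values of $m$, and
\begin{equation}\label{E:ent}
H(Q)=\frac{\eps^2}2\sum_{i=1}^n\E_Q\Cov_i(f,f)+O(n\eps^3).
\end{equation}
In particular, Lemma \ref{L:loc} applies. For smooth $g$, we have $Y^g-\mu*Y^g=\chi^g+\eps Z$ with $Z\simeq\Theta\calL g+\Cov(f,g)$. Fix a constant $k>0$ and convolve with $w*zu_\lambda$, where now $\lambda=k\eps$. The martingale term disappears because $|w*u|_2\to0$. By \eqref{E:res} and Lemma \ref{L:loc},
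\begin{equation}\label{E:repl}
\theta g\simeq w_{k\eps}*\Big(\theta g+\frac1k\big(\theta(\calL g+fg/\kappa)-v\,\theta g\big)\Big),\qquad\text{where }v=\theta f/\kappa .
\end{equation}

The self-adjoint operator $\calL+f/\kappa$ annihilates the positive function $p$. So $0$ is its top eigenvalue, and it is simple. Let $\phi$ be an eigenfunction with eigenvalue $-\gamma<0$, and choose $k\ge2(\gamma+\sup|f|/\kappa)$. Then \eqref{E:repl} for $g=\phi$ and $g=p$ reads $U\simeq w_{k\eps}*U'$, where
\[
U=(\theta\phi,\theta p),\qquad U'=\Big(\Big(1-\frac{\gamma+v}k\Big)\theta\phi,\ \Big(1-\frac vk\Big)\theta p\Big).
\]
Both sequences take values in the convex cone $\{(a,b):|a|\le b\sup|\phi/p|\}$. On this cone, the function $\Phi(a,b)=|a|^q/b^{q-1}$, with $\Phi(0,0)=0$, is convex and Lipschitz for every $q\ge2$. If $q$ is large enough, then
\[
\Phi(U')\le\frac32\Big(1-\frac\gamma{2k}\Big)^q\Phi(U)\le\frac12\Phi(U).
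\]
Jensen's inequality and (a) now give $\|\Phi(U)\|_1\le\frac12\|\Phi(U)\|_1+o(1)$. Therefore $\theta\phi\simeq0$.

For smooth $g$, the function $g-\int gp$ is orthogonal to $p$, and is thus a uniform limit of linear combinations of such eigenfunctions. Since $\theta1\simeq1$, we get $\theta g\simeq\int gp$, and so $\ell_n\to p$ in probability. As $\int fp=0$, Lemma \ref{L:loc} shows that the average of $\E_Q\Cov_i(f,f)$ tends to $\kappa^{-1}\int f^2p=\kappa J(p)/(4d^2)$. We conclude with \eqref{E:ent}.
\end{proof}

\subsection{From empirical measures to survival}

\begin{proof}[Proof of Theorem \ref{T3}]
We work in the regime \eqref{E:regime}, and our upper bounds on survival will be uniform in $\s$. The claims for $\rr(LD)$ then follow by letting $n$ grow fast enough with $L$.

(ii) The upper bound on survival is Proposition \ref{P:LD}(i), applied to the set of measures carried by $\overline D$.

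For the lower bound, fix $\delta\in(0,1)$ and let $p_0$ achieve $\Lambda_4((1-\delta)D)$. For a large $K$, convolve $p_0$ with the probability density proportional to $\exp(-(1+K^2|x|^2/d)^{1/2})$, where $|x|$ is the Euclidean norm, and project on $\T$. The resulting density $p$ is smooth and positive, and satisfies
\[
|\nabla p|\le Kp,\qquad|\Delta p|\le K^2p,\qquad J(p)\le(1-\delta)^{-4}\Lambda_4(D).
\]
Moreover, for some $\delta'>0$ independent of $K$, it gives mass at most $C\e^{-cK}$ to the closed $\delta'$-neighborhood of $\T\setminus D$.

Take $Q$ from Proposition \ref{P:LD}(ii). It is $m$-regular for a power of two $m\asymp L^2/K^2$, and $\psi(1/m)\le CK^4\psi(\eps)$ by \eqref{E:doub}. We apply Proposition \ref{P:fold} with $\eta=K^{-5}$, and Lemma \ref{L:stem} with $a=\delta'L/\sqrt m\asymp K$. Since $\ell_n\to p$, we get
\begin{equation}\label{E:final}
-\log\P(\zeta_{LD}>n)\le H(Q)+Cn\psi(\eps)\big(K^{-1}+K^4\e^{-cK}\log K+o(1)\big),
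\end{equation}
with $c$ and $C$ independent of $K$. Recall that $\psi(\eps)\le\kappa\eps^2$. It remains to divide by $n\eps^2$, pass to the limit, and let $K\to\infty$ and then $\delta\to0$.

(i) The residue classes of time modulo $\gcd(\mu)$ evolve independently, so we may assume that $\gcd(\mu)=1$. Cut time into blocks of length $tL^2$, with $t$ a large integer. The line of the last vertex of a block makes $(1+o(1))tL^2/\E(\xi)$ steps in that block, in probability. Given the past and the lags, the positions along it form a simple random walk. By Donsker's theorem, the conditional probability of surviving the block is, as $L\to\infty$, asymptotically at most
\[
\exp\Big(-\frac{t}{\E(\xi)}\Big(\frac{\Lambda_2(D)}{2d}-o_t(1)\Big)\Big),
\]
where $o_t(1)\to0$ as $t\to\infty$. Multiplying over the blocks gives the upper bound.

For the lower bound, construct $p$ as above, now with $p_0$ the squared normalized ground state of $(1-\delta)D$. By convexity of the Fisher information, $\int|\nabla\sqrt p|^2\le(1-\delta)^{-2}\Lambda_2(D)$. Under $Q$, we keep the law of the forest and change only the steps along the line of $n$: there, the walk moves to a neighboring site $y$ with probability proportional to $\sqrt{p(y/L)}$. The drift is at most $K/L$ per step and coordinate. So $Q$ is $m$-regular for $m\le L^2/K^2$, by Lemma \ref{L:reg} for the balls and by the Azuma--Hoeffding inequality for the oscillations.

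After rescaling, the Markov chain along the line of $n$ converges to the uniformly ergodic diffusion on $\T$ with generator $(\Delta+\nabla\log p\cdot\nabla)/(2d)$, whose invariant law is $p$. The line has $(1+o(1))n/\E(\xi)\gg L^2$ steps in $[1,n]$, and a step from $x\in\T$ has relative entropy $\eps|\nabla\log\sqrt p(x)|^2/(2d)+o(\eps)$. Hence
\[
H(Q)=\frac{n\eps}{2d\,\E(\xi)}\Big(\int|\nabla\sqrt p|^2+o(1)\Big).
\]
Aperiodic renewal processes with finite mean have tight overshoots, and two independent copies meet almost surely. So the line of any $j\le n$ joins that of $n$ after a tight number of steps, and therefore $\E_Q\ell_n\to p$. This is all that \eqref{E:final} requires. We conclude as before, using $\psi(\eps)\le\eps$.
\end{proof}

\section{Survival among random traps}\label{S5}

We finally remove the boundary of the territory. Fix $\nu>0$, and place a trap at each site of $\Z^d$ independently with probability $1-\e^{-\nu}$. The averaged probability that the walk with relocations avoids the traps up to time $n$ is
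\[
Z_n=\E\big(\e^{-\nu|\mathcal R_n|}\big),\qquad\text{where }\mathcal R_n=\{X_0,\ldots,X_n\}.
\]
Two lengths compete. The first is the largest integer $L_n$ such that $L_n^d\le n\psi(L_n^{-2})$; it balances the cost of a clearing against the cost of staying in it. The second is $\rho_n=\sqrt{n/b_n}$, the natural scale of the free walk. Both tend to infinity. Let $\B_R$ be the centered Euclidean ball with radius $R$, and let $\omega$ be the volume of $\B_1$.

\begin{theorem}\label{T4}
\begin{enumerate}
\item There are constants $c,C$, depending only on $d$ and $\nu$, such that for every $\tau$ and all large $n$,
\[
c\,\min(L_n,\rho_n)^d\le-\log Z_n\le C\,\min(L_n,\rho_n\log n)^d .
\]
\item If $\kappa<\infty$ and $b_n=o(n^{(d+2)/(d+4)})$, then
\[
\lim_{n\to\infty}\frac{-\log Z_n}{n^{d/(d+4)}}
=\frac{d+4}4\,(\nu\omega)^{4/(d+4)}\Big(\frac{\kappa\,\Lambda_4(\B_1)}{2d^3}\Big)^{d/(d+4)}.
\]
\end{enumerate}
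\end{theorem}

When $\P(T>n)\asymp n^{-\alpha}$ with $\alpha<1$, we have $b_n\asymp n^{1-\alpha}$. Lemma \ref{L:psi} and (i) then give \eqref{E:gamma}, and (ii) applies for $2/(d+4)<\alpha<1/2$.

For (ii), we need to know that the ball is the best clearing, in a form that tolerates a small leak of mass. The next lemma is a Faber--Krahn inequality for $\Lambda_4$. Its proof by symmetrization is modeled on Szeg\H{o}'s treatment of the clamped plate \cite{Sz}.

\begin{lemma}\label{L:FK}
For $R>0$ and $\delta\in(0,1)$, there are an integer $M$ and $\eta>0$ with the following property. If a positive real-analytic probability density $p$ on $\T$ gives mass at least $1-\eta$ to a set with volume at most $\omega R^d$, then $J(p)\ge(1-\delta)^4\Lambda_4(\B_R)$.
\end{lemma}

\begin{proof}
The integral defining $J$ is concave in $g$, and is affine and continuous in $p$ on the compact set of laws on $\overline\B_R$. The minimax theorem thus provides a smooth $F$ with
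\[
-2\Delta F-F^2\ge(1-\delta)\Lambda_4(\B_R)\qquad\text{on }\overline\B_R .
\]
By concavity, we may average over rotations and take $F$ radial. It is superharmonic near $\overline\B_R$, hence radially nonincreasing there. Cutting off its radial derivative, we make $F$ nonincreasing everywhere and constant outside a larger ball $\B_{R'}$. Write $F(x)=\varphi(\omega|x|^d)$, and let $I(s)$ be the perimeter of a ball with volume $s$. The integral of $-\Delta F$ over the centered ball with volume $s$ is $|\varphi'(s)|I(s)^2$.

Let $O\subset\T$ be a smooth set. Cutting $\T$ along $d$ suitably placed coordinate hyperplanes adds at most $2d|O|/(4M)$ to its perimeter. By the Euclidean isoperimetric inequality, we can choose $M$ so large that $\Per(O)^2\ge(1-\delta)I(|O|)^2$ whenever $|O|\le|\B_{R'}|$. We also require $|\T|>2|\B_{R'}|$ and $\eta<1/2$.

Then $p$ is not constant, so its level sets are null and $V(t)=|\{p>t\}|$ is continuous. Let $p^*$ be the symmetric decreasing rearrangement of $p$ on $\R^d$. The function $G=\varphi\circ V$ is continuous and nondecreasing, and $\int G(p)^2p=\int F^2p^*$. The function $a(t)=-\int_{\{p>t\}}\Delta p$ is continuous too. At regular values $t$, hence almost everywhere,
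\[
a(t)=\int_{\{p=t\}}|\nabla p|\ge0\qquad\text{and}\qquad a(t)\,|V'(t)|\ge\Per(\{p>t\})^2,
\]
by the coarea formula and the Cauchy--Schwarz inequality. Therefore
\[
-\int G(p)\Delta p=\int_0^\infty a\,\d G\ge(1-\delta)\int_0^\infty|\varphi'(V(t))|\,I(V(t))^2\,\d t=-(1-\delta)\int p^*\Delta F .
\]
Since $J(p)\ge\int(-2g\Delta p-g^2p)$ for every bounded $g$, the choice $g=(1-\delta)G(p)$ gives
\[
J(p)\ge(1-\delta)^2\int(-2\Delta F-F^2)\,p^* .
\]
The function $-2\Delta F-F^2$ is bounded, and $p^*$ has mass at least $1-\eta$ in $\B_R$. It suffices to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Confining the walk to a box of radius $L_n+1$, we get $-\log Z_n\le CL_n^d$ from Theorem \ref{T2}. Next, $\E(\e^{-\xi/n})\le1-b_n/(2n)$, so a sum of $k$ lags is at most $n$ with probability at most $\exp(1-kb_n/(2n))$. With high probability, every line therefore has at most $C\rho_n^2\log n$ vertices in $[1,n]$. Hoeffding's inequality then shows that $\max_{i\le n}|X_i|\le C\rho_n\log n$ with probability at least $1/2$. This proves the right-hand inequality.

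For the left-hand one, let $L=\lfloor\min(L_n,c_2\rho_n)\rfloor$ with $c_2>0$ small, and project the walk on $(\Z/L\Z)^d$. The continuous-time simple random walk on this torus mixes in time $O(L^2)$. So its mean exit time from any set $O$ with $|O|\le L^d/2$ is at most $CL^2$. By Theorem \ref{T1}, the projected range lies in a given such $O$ with probability at most
\[
\exp(-cn\psi(L^{-2}))\le\exp(-cL^d).
\]
For $\delta$ small, there are at most $\exp(cL^d/2)$ sets with $|O|\le\delta L^d$. Hence $Z_n\le\exp(-cL^d/2)+\exp(-\nu\delta L^d)$.

(ii) Take $L=\lfloor n^{1/(d+4)}\rfloor$. Then \eqref{E:regime} holds and $nL^{-4}\sim L^d$. We claim that for every $R>0$,
\begin{equation}\label{E:range}
\lim_{n\to\infty}L^{-d}\log\P\big(|\mathcal R_n|\le\omega R^dL^d\big)=-\frac{\kappa\,\Lambda_4(\B_1)}{8d^2R^4}.
\end{equation}
The lower bound follows from Theorem \ref{T3}(ii) for balls with radius slightly less than $R$. For the upper bound, we follow the scheme of periodization and smoothing of \cite{DV}; see also \cite{Bol}. Fix $\delta$, and take $M$ and $\eta$ from Lemma \ref{L:FK}.

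Let $\Pi$ be the transition operator of simple random walk on $(\Z/4ML\Z)^d$. For a subset $O$ of this torus and $t>0$, set $g=\int_0^{tL^2}\e^{s(\Pi-\mathrm{Id})}\mathbf 1_O\,\d s$, so that $0\le g\le tL^2$. The sum
\[
\sum_{i=1}^n\big(\mathbf 1_O-\e^{tL^2(\Pi-\mathrm{Id})}\mathbf 1_O\big)(X_i)=\sum_{i=1}^n(g-\Pi g)(X_i)
\]
differs by at most $tL^2b_n=o(n)$ from the martingale $\sum_i\big(g(X_i)-\sum_j\mu(j)\Pi g(X_{i-j})\big)$. By the Azuma--Hoeffding inequality, it exceeds $\eta n/2$ for some $O$ with probability at most
\[
2^{(4ML)^d}\exp(-c\eta^2L^d/t^2).
\]
We fix $t$ so small that this is negligible for \eqref{E:range}.

Outside this event, suppose that $|\mathcal R_n|\le\omega R^dL^d$, and let $O$ be the projection of $\mathcal R_n$. Write $\phi_t$ for the heat kernel of $\calL$ on $\T$. By the local limit theorem, for large $n$ the density $\ell_n*\phi_t$ gives mass at least $1-\eta$ to the union of the cubes of side $1/L$ centered at the points of $O/L$. So $\ell_n$ belongs to the closed set of measures $p$ such that $p*\phi_t$ gives mass at least $1-\eta$ to some set with volume at most $\omega R^d$. On that set, Lemma \ref{L:FK} gives
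\[
J(p)\ge J(p*\phi_t)\ge(1-\delta)^4\Lambda_4(\B_R).
\]
We obtain \eqref{E:range} from Proposition \ref{P:LD}(i) by letting $\delta\to0$.

Splitting the values of $|\mathcal R_n|/L^d$ into short intervals, we deduce from \eqref{E:range} that
\[
\lim_{n\to\infty}-L^{-d}\log Z_n=\min_{R>0}\Big(\nu\omega R^d+\frac{\kappa\,\Lambda_4(\B_1)}{8d^2R^4}\Big),
\]
and this minimum is the stated constant.
\end{proof}

Some points are left unresolved. The folding argument uses the symmetry of territories, so Theorem \ref{T3} is not proved for general domains. For the heaviest tails, the two bounds in Theorem \ref{T4}(i) differ by a power of $\log n$. Most notably, when $\E(T)=\infty$ and $\kappa=\infty$, we have found the order of the killing rate but not its constant. Suppose that the tail of $\tau$ varies regularly with index $-\alpha$, where $1/2<\alpha<1$. Does the ratio $-\log\rr(LD)/\psi(L^{-2})$ converge, and if so, what variational problem interpolates between $\Lambda_2(D)$ and $\Lambda_4(D)$?

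\end{document}
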